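\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\hs}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\Rb}{\mathscr R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\fh}{f_{\mathrm{hom}}}
\newcommand{\gh}{g_{\mathrm{hom}}}
\newcommand{\pc}{\mathrm{pc}}

\title[Stochastic homogenisation by averaging over parallel interfaces]
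{Stochastic Homogenisation of Free-Discontinuity Problems by Averaging over Parallel Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stochastic homogenisation theorem of Cagnetti, Dal Maso, Scardia, and Zeppieri for \emph{free-discontinuity functionals}, under the original hypotheses. The minimal surface energy in a box, integrated over all parallel positions of the interface prescribed on the boundary, is an $n$-dimensional subadditive process for every normal direction. The surface cell formula, for all directions and all centres, therefore follows from the same ergodic theorem as the volume formula. We also shorten the proof that the minimum values are measurable.
\end{abstract}

\maketitle

{\small\noindent\textbf{Keywords:} stochastic homogenisation, free-discontinuity problems, subadditive processes, cell formulas, $\Gamma$-convergence.}

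\section{Introduction}

This paper concerns the limit, as $\e\to0+$, of the random \emph{free-discontinuity functionals}
\begin{equation}\label{intro}
E_\e(\om)(u,A)=\int_A f\Big(\om,\frac x\e,\nabla u\Big)\,dx+\int_{S_u\cap A}g\Big(\om,\frac x\e,[u],\nu_u\Big)\,d\hs .
\end{equation}
Here $A\subset\R^n$ is bounded and open, and $u\colon A\to\R^m$ is a generalised special function of bounded variation, with approximate gradient $\nabla u$ and with jump $[u]$ across a set $S_u$ of normal $\nu_u$.

Cagnetti, Dal Maso, Scardia, and Zeppieri proved in \cite[Theorems 3.12 and 3.13]{S} that, for stationary $f$ and $g$, these functionals almost surely $\Gamma$-converge to a functional of the same type. Its integrands do not depend on $x$, are given by two separate cell formulas, and are deterministic in the ergodic case. Our purpose is to give a simpler proof of both theorems, with the same hypotheses and conclusions.

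\subsection{A short review of the literature}
Dal Maso and Modica \cite{DMM} homogenised random volume integrals by combining $\Gamma$-convergence with the Subadditive Ergodic Theorem of Akcoglu and Krengel \cite{AK}; see also \cite{LM}. Random surface energies on lattices were studied in \cite{BP,ACR}. For deterministic functionals of the form \eqref{intro}, the periodic case goes back to \cite{BDV}, and \cite{D} shows that homogenisation takes place, without periodicity, whenever the cell formulas converge. The work done in \cite{S} is to prove that they converge almost surely.

The method of \cite{ACR,S} for the surface formula has since been used for functionals with linear growth \cite{BV}, for phase-field energies \cite{Mar,CFZ}, for finite partitions \cite{BR}, and in $BD$ \cite{DD}. Morfe \cite{Mor} gave a variant, based on infinite cylinders, for media stationary under all real translations. These proofs use an $(n-1)$-dimensional subadditive process on a hyperplane through the origin. They then need a second ergodic argument to reach the other hyperplanes.

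\subsection{Stationary integrands}
As in \cite{S}, we assume stationarity only under integer translations: a shift of $x$ by $z\in\Z^n$ has the same effect on $f$ and $g$ as a measure-preserving map $\tau_z$ applied to $\om$. Ergodicity is not required, the probability space need not be complete, and $g$ is merely Borel in $x$ and $\nu$.

\subsection{The main result: Strategy of the proof and relation to earlier proofs}
Fix $\zeta$ and $\nu$. Let $M(s,A)$ be the least surface energy of a piecewise constant function in $A$ which, near $\partial A$, jumps from $0$ to $\zeta$ across the hyperplane $\{y\cdot\nu=s\}$. This quantity scales like an area. For fixed $s$ it is covariant only under the integer translations orthogonal to $\nu$, and there may be none except $0$.

For this reason the proof in \cite{S} first takes $\nu$ rational and builds a process on the lattice points of $\nu^\perp$. It passes to irrational $\nu$ and shows that the limit is invariant under $\tau_z$. It then moves the centre of the cube by means of Birkhoff's theorem, conditional dominated convergence, and further approximations.

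We replace all of this by the single quantity
\begin{equation}\label{key}
\mu(A):=\int_\R M(s,A)\,ds .
\end{equation}
It scales like a volume, and it is subadditive because each $M(s,\cdot)$ is. It is covariant under \emph{all} of $\Z^n$, for \emph{every} $\nu$, because a translation only shifts the variable of integration. Hence $t^{-n}\mu(tA)\to\varphi\,\Ln(A)$ for every box $A$, wherever it is placed, exactly as for a volume energy. To recover one value of $s$ we cut a cube into a thin central slab and two outer parts. Subadditivity shows that the mean of $M$ over the heights in the slab behaves like $\varphi\,t^{n-1}$, and $M$ is almost constant over these heights.

For two-phase perimeters, integration over $s$ is familiar from the coarea formula, which links interface problems to total variation problems with linear data; see Chambolle and Thouroude \cite{CT} for periodic media. We need no coarea formula, and \eqref{key} does not have to be the minimum value of any functional. We have not found this use of \eqref{key} in the literature.

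The other delicate point in \cite{S} is the measurability of $M$ in $\om$. We keep two ideas from \cite[Appendix]{S}: to use the Projection Theorem, and to write the energy as an integral with respect to $|Du|$. We let the integrand take the value $+\infty$, so that it enforces by itself that $u$ is piecewise constant. Truncations, $SBV$ compactness, and spaces of measures are then unnecessary.

No result of \cite{S} is used. Apart from basic facts on $BV$ functions, we quote three theorems, each of which is also quoted in \cite{S}: the Subadditive Ergodic Theorem, the Projection Theorem, and the deterministic criterion of \cite{D}. The last one serves, as it does in \cite{S}, to pass from the cell formulas to $\Gamma$-convergence, and we do not reprove it.

\subsection{Plan of the paper}
Section \ref{S:not} fixes the notation, and Section \ref{S:set} contains the hypotheses and the statements. The volume and surface formulas are proved in Sections \ref{S:vol} and \ref{S:surf}. Measurability is treated in the Appendix.

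\section{Notation}\label{S:not}

We keep the notation of \cite{S,D} where possible, and refer to \cite{AFP} for $BV$, $SBV$, and $GSBV$.
\begin{itemize}
\item[(a)] We fix integers $n\ge2$ and $m\ge1$ and an exponent $1<p<+\infty$, and write $\R^m_0:=\R^m\setminus\{0\}$. Topological spaces $X$ carry their Borel $\sigma$-algebra $\B(X)$.
\item[(b)] $\A$ is the family of bounded open subsets of $\R^n$. A \emph{box} is an open rectangular parallelepiped with any orientation, and $\Rb$ is the family of boxes.
\item[(c)] $Q_\rho(x):=x+(-\rho/2,\rho/2)^n$ is called a \emph{coordinate cube}. For $\nu\in\Sph^{n-1}$ we set $Q^\nu_\rho(x):=x+R_\nu Q_\rho(0)$, where $R_\nu$ is the orthogonal matrix chosen in \cite{S,D}. Our arguments use only that $R_\nu e_n=\nu$.
\item[(d)] $H^\nu_s:=\{y\in\R^n:y\cdot\nu=s\}$ for $s\in\R$.
\item[(e)] $\ell_\xi(y):=\xi y$ for $\xi\in\R^{m\times n}$. The function $u_{x,\zeta,\nu}$ equals $\zeta$ on $\{y:(y-x)\cdot\nu\ge0\}$ and $0$ elsewhere. It depends on $x$ only through $x\cdot\nu$.
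\item[(f)] $SBV_\pc(A,\R^m)$ consists of the $u\in SBV(A,\R^m)$ with $\nabla u=0$ a.e.\ and $\hs(S_u)<+\infty$. The space $GSBV^p(A,\R^m)$ consists of the $u\in GSBV(A,\R^m)$ with $\nabla u\in L^p$ and $\hs(S_u)<+\infty$.
\item[(g)] $L^0(\R^n,\R^m)$ is the space of measurable functions, with convergence in measure on bounded sets.
\item[(h)] ``$u=w$ near $\partial A$'' means that $u=w$ a.e.\ in $A$ outside some compact subset of $A$.
\end{itemize}

\section{Setting and statements of the main results}\label{S:set}

\subsection{Setting}
Fix constants $0<c_1\le c_2$, $c_3\ge1$, and $0<c_4\le c_5$. Fix also continuous nondecreasing functions $\sigma_1,\sigma_2\colon[0,+\infty)\to[0,+\infty)$ that vanish at $0$.

\begin{defn}[Integrands]
The class $\mathcal F$ consists of the functions $f\colon\R^n\times\R^{m\times n}\to[0,+\infty)$ such that, for all values of the variables,
\begin{itemize}
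\item[$(f1)$] $f$ is Borel;
\item[$(f2)$] $|f(x,\xi)-f(x,\xi')|\le\sigma_1(|\xi-\xi'|)\big(1+f(x,\xi)+f(x,\xi')\big)$;
\item[$(f3)$] $f(x,\xi)\ge c_1|\xi|^p$;
\item[$(f4)$] $f(x,\xi)\le c_2(1+|\xi|^p)$.
\end{itemize}
The class $\mathcal G$ consists of the functions $g\colon\R^n\times\R^m_0\times\Sph^{n-1}\to[0,+\infty)$ such that, for all values of the variables,
\begin{itemize}
\item[$(g1)$] $g$ is Borel;
\item[$(g2)$] $|g(x,\zeta,\nu)-g(x,\zeta',\nu)|\le\sigma_2(|\zeta-\zeta'|)\big(g(x,\zeta,\nu)+g(x,\zeta',\nu)\big)$;
\item[$(g3)$] $g(x,\zeta,\nu)\le c_3\,g(x,\zeta',\nu)$ if $|\zeta|\le|\zeta'|$;
\item[$(g4)$] $g(x,\zeta,\nu)\le g(x,\zeta',\nu)$ if $c_3|\zeta|\le|\zeta'|$;
\item[$(g5)$] $g(x,\zeta,\nu)\ge c_4$;
\item[$(g6)$] $g(x,\zeta,\nu)\le c_\zeta:=c_5(1+|\zeta|)$;
\item[$(g7)$] $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$.
\end{itemize}
\end{defn}

For $f\in\mathcal F$, $g\in\mathcal G$, $A\in\A$, and $u\in GSBV^p(A,\R^m)$ let
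$$
F(u,A):=\int_Af(x,\nabla u)\,dx,\qquad G(u,A):=\int_{S_u\cap A}g(x,[u],\nu_u)\,d\hs .
$$
The functional $E^{f,g}$ on $L^0(\R^n,\R^m)\times\A$ equals $F+G$ when $u|_A\in GSBV^p(A,\R^m)$, and $+\infty$ otherwise. The cell formulas involve the minimum values
\begin{align*}
m^{1,p}_F(w,A)&:=\inf\{F(u,A):u\in W^{1,p}(A,\R^m),\ u=w\text{ near }\partial A\},\\
m^\pc_G(w,A)&:=\inf\{G(u,A):u\in SBV_\pc(A,\R^m),\ u=w\text{ near }\partial A\}.
\end{align*}

Let $(\Om,\T,P)$ be a probability space. Let $(\tau_z)_{z\in\Z^n}$ be a \emph{group of $P$-preserving transformations}: each $\tau_z$ is a measurable bijection of $\Om$ preserving $P$, with $\tau_0=\mathrm{id}$ and $\tau_{z+z'}=\tau_z\circ\tau_{z'}$. The group is \emph{ergodic} if every set of $\T$ invariant under all $\tau_z$ has probability $0$ or $1$.

The group also acts on the completion $(\Om,\widehat\T,\widehat P)$, and ergodicity carries over. Indeed, an invariant set $E\in\widehat\T$ contains some $E_0\in\T$ of the same measure, and hence contains the invariant set $\bigcup_z\tau_z(E_0)\in\T$.

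\begin{defn}[Stationary random integrands]
A \emph{random volume integrand} is a jointly measurable function $f(\om,x,\xi)$ with $f(\om,\cdot,\cdot)\in\mathcal F$ for every $\om$. A \emph{random surface integrand} is a jointly measurable function $g(\om,x,\zeta,\nu)$ with $g(\om,\cdot,\cdot,\cdot)\in\mathcal G$ for every $\om$. They are \emph{stationary} if
$$
f(\om,x+z,\xi)=f(\tau_z\om,x,\xi),\qquad g(\om,x+z,\zeta,\nu)=g(\tau_z\om,x,\zeta,\nu)
$$
for all $z\in\Z^n$ and all values of the other variables.
\end{defn}

We write $F(\om)$ and $G(\om)$ for the functionals of the realisation $\om$. The functional $E_\e(\om)$ is given by \eqref{intro} if $u|_A\in GSBV^p(A,\R^m)$, and is $+\infty$ elsewhere in $L^0(\R^n,\R^m)$.

\begin{defn}[Subadditive process]\label{D:sub}
We call $\mu\colon\Om\times\Rb\to[0,+\infty)$ a \emph{subadditive process} if:
\begin{itemize}
\item[(a)] $\mu(\cdot,A)$ is $\widehat\T$-measurable for every $A\in\Rb$;
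\item[(b)] $\mu(\om,A+z)=\mu(\tau_z\om,A)$ for all $\om\in\Om$, $A\in\Rb$, and $z\in\Z^n$;
\item[(c)] there is a constant $c$ such that, for every $\om$, every box $A$, and every finite, possibly empty, family of disjoint boxes $A_i\subset A$,
$$
\mu(\om,A)\le\sum_i\mu(\om,A_i)+c\,\Ln\Big(A\setminus\bigcup_iA_i\Big).
$$
\end{itemize}
\end{defn}

If a half-open interval $[a,b)\subset\R^n$ is given the value of its interior, such a $\mu$ is measurable, covariant, subadditive under finite partitions, and bounded by $c\,\Ln$. These are the hypotheses of the theorem of Akcoglu and Krengel \cite{AK}. We use it in the form that is standard for volume integrals \cite[Proposition 1]{DMM}; see also \cite[Theorem 4.1]{LM} and \cite[Theorem 2.4]{BR}.

\begin{thm}[Subadditive Ergodic Theorem]\label{T:AK}
For every subadditive process $\mu$ there is a $\widehat\T$-measurable function $\varphi\colon\Om\to[0,+\infty)$ such that, outside one null set,
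$$
\lim_{t\to+\infty}t^{-n}\mu(\om,tQ)=\varphi(\om)\,\Ln(Q)\qquad\text{for every coordinate cube }Q .
$$
If the group is ergodic, then $\varphi$ is almost surely constant.
\end{thm}

We need this for all boxes and for a family of processes. Both extensions are routine, and we include the proof.

\begin{cor}\label{C:AK}
Let $(\mu_\lambda)_{\lambda\in\Lambda}$ be subadditive processes indexed by a separable metric space. Suppose that, for each box $A$, the functions $\lambda\mapsto t^{-n}\mu_\lambda(\om,tA)$, with $\om\in\Om$ and $t>0$, are equicontinuous at every point. Then there are $\Om'\in\T$, with $P(\Om')=1$, and $\varphi\colon\Om'\times\Lambda\to[0,+\infty)$, $\T$-measurable in $\om$ and continuous in $\lambda$, such that
\begin{equation}\label{boxes}
\lim_{t\to+\infty}t^{-n}\mu_\lambda(\om,tA)=\varphi(\om,\lambda)\,\Ln(A)\qquad\text{for all }\om\in\Om',\ \lambda\in\Lambda,\ A\in\Rb .
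\end{equation}
If the group is ergodic, then $\varphi$ can be taken independent of $\om$.
\end{cor}

\begin{proof}
Apply Theorem \ref{T:AK} for $\lambda$ in a countable dense set. On a common set $\Om'\in\T$ of probability one, these countably many limits exist, are $\T$-measurable, and are constant in the ergodic case. By equicontinuity, \eqref{boxes} then holds for every $\lambda$ and every coordinate cube, with a function $\varphi$ that has the stated properties.

Fix $\om\in\Om'$ and $\lambda$, and omit them from the notation. Let $A$ be a box and let $\eta>0$. Fill $A$, up to a set of measure less than $\eta$, with finitely many disjoint coordinate cubes. Then (c) gives
$$
\limsup_{t\to+\infty}t^{-n}\mu(tA)\le\varphi\,\Ln(A)+c\eta .
$$
Next take a coordinate cube $Q\supset A$ and fill $Q\setminus\overline A$ in the same way. Now (c), applied in $tQ$, gives
$$
\varphi\,\Ln(Q)\le\liminf_{t\to+\infty}t^{-n}\mu(tA)+\varphi\,\Ln(Q\setminus A)+c\eta .
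$$
Letting $\eta\to0+$ proves \eqref{boxes}.
\end{proof}

\subsection{The main results}
From now on $f$ and $g$ are stationary random volume and surface integrands. The next two statements are Theorems 3.12 and 3.13 of \cite{S}.

\begin{thm}[Homogenisation formulas]\label{T:form}
There are a set $\Om'\in\T$, with $P(\Om')=1$, and random volume and surface integrands $\fh$ and $\gh$, independent of $x$, such that
\begin{align}
\fh(\om,\xi)&=\lim_{t\to+\infty}\frac{m^{1,p}_{F(\om)}(\ell_\xi,Q_t(tx))}{t^n},\label{fhom}\\
\gh(\om,\zeta,\nu)&=\lim_{t\to+\infty}\frac{m^\pc_{G(\om)}(u_{tx,\zeta,\nu},Q^\nu_t(tx))}{t^{n-1}}\label{ghom}
\end{align}
for all $\om\in\Om'$, $x\in\R^n$, $\xi\in\R^{m\times n}$, $\zeta\in\R^m_0$, and $\nu\in\Sph^{n-1}$. If the group is ergodic, then $\fh$ and $\gh$ do not depend on $\om$, and
\begin{equation}\label{means}
\begin{aligned}
\fh(\xi)&=\lim_{t\to+\infty}\frac1{t^n}\int_\Om m^{1,p}_{F(\om)}(\ell_\xi,Q_t(0))\,d\widehat P(\om),\\
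\gh(\zeta,\nu)&=\lim_{t\to+\infty}\frac1{t^{n-1}}\int_\Om m^\pc_{G(\om)}(u_{0,\zeta,\nu},Q^\nu_t(0))\,d\widehat P(\om).
\end{aligned}
\end{equation}
\end{thm}

\begin{thm}[$\Gamma$-convergence]\label{T:main}
Let $\Om'$, $\fh$, and $\gh$ be as in Theorem \ref{T:form}, and set $E_{\mathrm{hom}}(\om):=E^{\fh(\om),\gh(\om)}$. For every $\om\in\Om'$ and $A\in\A$, the functionals $E_\e(\om)(\cdot,A)$ $\Gamma$-converge to $E_{\mathrm{hom}}(\om)(\cdot,A)$ in $L^0(\R^n,\R^m)$ as $\e\to0+$. Their restrictions to $L^p_{\mathrm{loc}}(\R^n,\R^m)$ $\Gamma$-converge in that space to the restriction of $E_{\mathrm{hom}}(\om)(\cdot,A)$. If the group is ergodic, then $E_{\mathrm{hom}}$ is deterministic.
\end{thm}

The link between the two is the following result, which involves no probability.

\begin{thm}[Deterministic criterion, {\cite[Theorem 3.11]{D}}]\label{T:det}
Let $f_0\in\mathcal F$ and $g_0\in\mathcal G$, with associated functionals $F_0$ and $G_0$. Suppose that the limits
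$$
\bar f(\xi):=\lim_{t\to+\infty}t^{-n}m^{1,p}_{F_0}(\ell_\xi,Q_t(tx)),\qquad
\bar g(\zeta,\nu):=\lim_{t\to+\infty}t^{1-n}m^\pc_{G_0}(u_{tx,\zeta,\nu},Q^\nu_t(tx))
$$
exist for all $x,\xi,\zeta,\nu$ and do not depend on $x$. Then $\bar f\in\mathcal F$ and $\bar g\in\mathcal G$. Moreover, let $\e_k\to0+$, $f_k:=f_0(\cdot/\e_k,\cdot)$, and $g_k:=g_0(\cdot/\e_k,\cdot,\cdot)$. Then for every $A\in\A$ the functionals $E^{f_k,g_k}(\cdot,A)$ $\Gamma$-converge to $E^{\bar f,\bar g}(\cdot,A)$ in $L^0(\R^n,\R^m)$ and, after restriction, in $L^p_{\mathrm{loc}}(\R^n,\R^m)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:form}, Theorem \ref{T:det} applies to each realisation $\om\in\Om'$ and to each sequence $\e_k\to0+$. In the ergodic case the limit integrands do not depend on $\om$.
\end{proof}

\section{Proof of the cell formula for the volume integrand}\label{S:vol}

This part is classical \cite{DMM}. We give the argument because the surface term will follow the same pattern.

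\begin{prop}\label{P:vol}
The functions $\mu_\xi(\om,A):=m^{1,p}_{F(\om)}(\ell_\xi,A)$, $\xi\in\R^{m\times n}$, satisfy the hypotheses of Corollary \ref{C:AK}.
\end{prop}

\begin{proof}
By $(f2)$ and $(f4)$, $F(\om)(\cdot,A)$ is continuous on the separable space $W^{1,p}(A,\R^m)$. So the infimum can be taken over a countable set of competitors independent of $\om$, which gives (a) of Definition \ref{D:sub}. The substitution $u\mapsto u(\cdot+z)-\xi z$ and stationarity give (b). Competitors in disjoint boxes $A_i\subset A$, extended by $\ell_\xi$ to the rest of $A$, form a competitor in $A$. This gives (c), with $c=c_2(1+|\xi|^p)$.

Let $\sigma:=\sigma_1(|\xi-\xi'|)$. Adding $\ell_{\xi'-\xi}$ to the competitors for $\mu_\xi$ and using $(f2)$, we get
$$
(1-\sigma)\,\mu_{\xi'}(\om,A)\le(1+\sigma)\,\mu_\xi(\om,A)+\sigma\Ln(A);
$$
for $\sigma\ge1$ this is trivial. By symmetry and $(f4)$,
$$
|\mu_\xi(\om,A)-\mu_{\xi'}(\om,A)|\le\sigma_1(|\xi-\xi'|)\big(1+c_2(2+|\xi|^p+|\xi'|^p)\big)\Ln(A),
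$$
which gives the equicontinuity.
\end{proof}

Since $Q_t(tx)=tQ_1(x)$, Corollary \ref{C:AK} provides a set $\Om_f\in\T$ of probability one and a function $\varphi_f$ such that the limit in \eqref{fhom} equals $\varphi_f(\om,\xi)$ for all $\om\in\Om_f$, $x$, and $\xi$.

\section{Proof of the cell formula for the surface integrand}\label{S:surf}

The aim of this section is the following result.

\begin{thm}\label{T:surf}
There are $\Om_g\in\T$, with $P(\Om_g)=1$, and a function $\varphi_g(\om,\zeta,\nu)$, $\T$-measurable in $\om\in\Om_g$ and continuous in $(\zeta,\nu)\in\R^m_0\times\Sph^{n-1}$, such that the limit in \eqref{ghom} exists and equals $\varphi_g(\om,\zeta,\nu)$ for all $\om\in\Om_g$, $x$, $\zeta$, and $\nu$. If the group is ergodic, then $\varphi_g$ does not depend on $\om$.
\end{thm}

For $s\in\R$ and $A\in\Rb$ we set
$$
M_{\zeta,\nu}(\om,s,A):=m^\pc_{G(\om)}(u_{s\nu,\zeta,\nu},A).
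$$
We omit $\om$ when it is fixed. The first lemma describes how $M$ changes with the box, the hyperplane, and the jump. Comparisons of this kind are standard; see \cite[Section 5]{S}.

\begin{lem}\label{L:comp}
Fix $\om\in\Om$ and $A\in\Rb$.
\begin{itemize}
\item[(i)] For every finite, possibly empty, family of disjoint boxes $A_i\subset A$,
$$
M_{\zeta,\nu}(s,A)\le\sum_iM_{\zeta,\nu}(s,A_i)+c_\zeta\,\hs\Big(H^\nu_s\cap A\setminus\bigcup_iA_i\Big).
$$
\item[(ii)] If $K:=\{y:(y\cdot\nu-s)(y\cdot\nu'-s')\le0\}$ is the closed region between $H^\nu_s$ and $H^{\nu'}_{s'}$, then
$$
|M_{\zeta,\nu}(s,A)-M_{\zeta,\nu'}(s',A)|\le c_\zeta\,\hs(K\cap\partial A).
$$
\item[(iii)] $|M_{\zeta,\nu}(s,A)-M_{\zeta',\nu}(s,A)|\le\sigma_2(|\zeta-\zeta'|)\big(M_{\zeta,\nu}(s,A)+M_{\zeta',\nu}(s,A)\big)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $w:=u_{s\nu,\zeta,\nu}$ and $G:=G(\om)$.

(i) Take a competitor in each $A_i$, and extend by $w$ to the rest of $A$. Each competitor equals $w$ near $\partial A_i$, so the result is a competitor in $A$. Outside $\bigcup_iA_i$ it jumps only on $H^\nu_s$, by $\zeta$, and $(g6)$ applies.

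(ii) Let $u$ be a competitor for $M_{\zeta,\nu}(s,A)$. Let $A_\rho$ be the image of $A$ under the homothety of ratio $\rho<1$ about its centre. For $\rho$ close to $1$, we have $u=w$ outside a compact subset of $A_\rho$. Define $u':=u$ in $A_\rho$ and $u':=u_{s'\nu',\zeta,\nu'}$ in $A\setminus A_\rho$. This is a competitor for $M_{\zeta,\nu'}(s',A)$.

The two boundary data take only the values $0$ and $\zeta$, and they are equal and locally constant outside $K$. Hence, by $(g6)$,
$$
G(u',A)\le G(u,A)+c_\zeta\,\hs(K\cap\partial A_\rho)+c_\zeta\,\hs(H^{\nu'}_{s'}\cap A\setminus A_\rho).
$$
As $\rho\to1-$, the last term tends to $0$. Since $K$ is closed, $\limsup_{\rho\to1-}\hs(K\cap\partial A_\rho)\le\hs(K\cap\partial A)$. Take the infimum over $u$, and then exchange the two hyperplanes.

(iii) Let $\sigma:=\sigma_2(|\zeta-\zeta'|)$. We may assume $\sigma<1$. Choose $\theta\in C^1_c(\R^m,[0,1])$ with $\theta(0)=0$ and $\theta(\zeta)=1$. If $u$ is a competitor for $M_{\zeta,\nu}(s,A)$, set $u':=u+\theta(u)(\zeta'-\zeta)$. By the chain rule \cite[Theorem 3.96]{AFP}, $u'$ is a competitor for $M_{\zeta',\nu}(s,A)$, with $S_{u'}\subset S_u$ and $|[u']-[u]|\le|\zeta'-\zeta|$. So $(g2)$ gives $(1-\sigma)G(u',A)\le(1+\sigma)G(u,A)$. Take the infimum over $u$, and then exchange $\zeta$ and $\zeta'$.
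\end{proof}

We now integrate over the position of the hyperplane.

\begin{prop}\label{P:surf}
The functions
$$
\mu_{\zeta,\nu}(\om,A):=\int_\R M_{\zeta,\nu}(\om,s,A)\,ds,\qquad(\zeta,\nu)\in\R^m_0\times\Sph^{n-1},
$$
are well defined and satisfy the hypotheses of Corollary \ref{C:AK}.
\end{prop}

\begin{proof}
By Lemma \ref{L:comp}(i) with the empty family,
\begin{equation}\label{bound}
0\le M_{\zeta,\nu}(\om,s,A)\le c_\zeta\,\hs(H^\nu_s\cap A).
\end{equation}
So $s\mapsto M_{\zeta,\nu}(\om,s,A)$ is bounded and has compact support. By Lemma \ref{L:comp}(ii) with $\nu'=\nu$, it is continuous except at the (at most two) values of $s$ for which $H^\nu_s$ contains a face of $A$. It is therefore Riemann integrable, and
$$
\mu_{\zeta,\nu}(\om,A)=\lim_{k\to+\infty}\frac1k\sum_{j\in\Z}M_{\zeta,\nu}(\om,j/k,A).
$$
Each term is $\widehat\T$-measurable by Proposition \ref{P:meas}. This proves (a) of Definition \ref{D:sub}.

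For $z\in\Z^n$, the substitution $u\mapsto u(\cdot+z)$ and stationarity give
$$
M_{\zeta,\nu}(\om,s,A+z)=M_{\zeta,\nu}(\tau_z\om,s-z\cdot\nu,A).
$$
Integrating in $s$ proves (b). Integrating Lemma \ref{L:comp}(i) proves (c), with $c=c_\zeta$, because $\int_\R\hs(H^\nu_s\cap B)\,ds=\Ln(B)$ for every Borel set $B$.

Finally, take $s'=s$ in Lemma \ref{L:comp}(ii). A given point $y$ lies in $K$ exactly when $s$ lies between $y\cdot\nu$ and $y\cdot\nu'$. By Fubini's Theorem,
$$
|\mu_{\zeta,\nu}(\om,A)-\mu_{\zeta,\nu'}(\om,A)|\le c_\zeta\int_{\partial A}|y\cdot(\nu-\nu')|\,d\hs(y).
$$
Apply this to $tA$, and combine it with Lemma \ref{L:comp}(iii) and \eqref{bound}. We obtain
$$
t^{-n}|\mu_{\zeta,\nu}(\om,tA)-\mu_{\zeta',\nu'}(\om,tA)|\le c_\zeta|\nu-\nu'|\int_{\partial A}|y|\,d\hs+\sigma_2(|\zeta-\zeta'|)(c_\zeta+c_{\zeta'})\Ln(A),
$$
which gives the equicontinuity.
\end{proof}

It remains to pass from the integral back to one hyperplane.

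\begin{proof}[Proof of Theorem \ref{T:surf}]
Let $\Om_g$ and $\varphi_g$ be given by Corollary \ref{C:AK} for the processes $\mu_{\zeta,\nu}$. Fix $\om\in\Om_g$, $\zeta$, and $\nu$, and write simply $M$, $\mu$, and $\varphi$. Fix $x\in\R^n$, and set $Q:=Q^\nu_1(x)$ and $a:=x\cdot\nu$. The numerator in \eqref{ghom} is then $M(ta,tQ)$.

For $0<\delta<\frac12$ consider the intervals
$$
I^-:=(a-\tfrac12,a-\delta),\qquad I^0:=(a-\delta,a+\delta),\qquad I^+:=(a+\delta,a+\tfrac12).
$$
For $i\in\{-,0,+\}$ define
$$
Q^i:=\{y\in Q:y\cdot\nu\in I^i\}\in\Rb,\qquad\alpha^i(t):=\int_{tI^i}M(s,tQ)\,ds .
$$
If $s\in tI^i$, then $H^\nu_s\cap tQ\subset tQ^i$, so Lemma \ref{L:comp}(i) gives $M(s,tQ)\le M(s,tQ^i)$. Hence $\alpha^i(t)\le\mu(tQ^i)$. By \eqref{bound}, the three numbers $\alpha^i(t)$ add up to $\mu(tQ)$. Therefore
$$
\mu(tQ)-\mu(tQ^-)-\mu(tQ^+)\le\alpha^0(t)\le\mu(tQ^0).
$$
After division by $t^n$, both outer terms tend to $\varphi\,\Ln(Q^0)=2\delta\varphi$, by \eqref{boxes}. Thus
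\begin{equation}\label{slab}
\lim_{t\to+\infty}\frac1{2\delta t}\int_{tI^0}\frac{M(s,tQ)}{t^{n-1}}\,ds=\varphi .
\end{equation}

For $s\in tI^0$, the region between $H^\nu_s$ and $H^\nu_{ta}$ meets only the $2(n-1)$ lateral faces of $tQ$. So Lemma \ref{L:comp}(ii) gives
\begin{equation}\label{lip}
|M(s,tQ)-M(ta,tQ)|\le2(n-1)c_\zeta\,t^{n-2}|s-ta|\le2(n-1)c_\zeta\,\delta\,t^{n-1}.
\end{equation}
The interval $tI^0$ has length $2\delta t$, so \eqref{slab} and \eqref{lip} yield
$$
\limsup_{t\to+\infty}\bigg|\frac{M(ta,tQ)}{t^{n-1}}-\varphi\bigg|\le2(n-1)c_\zeta\,\delta .
$$
Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:form}]
Let $\Om':=\Om_f\cap\Om_g$. On $\Om'$ set $\fh:=\varphi_f$ and $\gh:=\varphi_g$. For $\om\notin\Om'$ give them the values they have at one fixed point of $\Om'$. Then \eqref{fhom} and \eqref{ghom} hold on $\Om'$.

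Both functions are $\T$-measurable in $\om$ and continuous in the other variables, hence jointly measurable. Their realisations belong to $\mathcal F$ and $\mathcal G$ by Theorem \ref{T:det}, so they are random integrands. In the ergodic case they do not depend on $\om$. The quotients in \eqref{fhom} and \eqref{ghom} are $\widehat\T$-measurable and are bounded by $c_2(1+|\xi|^p)$ and $c_\zeta$, so \eqref{means} follows by dominated convergence.
\end{proof}

\begin{rem}
The proof also shows that $\gh(\om,\cdot,\cdot)$ is continuous on the whole of $\R^m_0\times\Sph^{n-1}$ and does not depend on the choice of the matrices $R_\nu$.
\end{rem}

\section*{Appendix. Measurability of the surface minima}
\setcounter{thm}{0}
\setcounter{equation}{0}
\renewcommand{\thethm}{A.\arabic{thm}}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove the measurability used in Proposition \ref{P:surf}; compare \cite[Proposition A.1]{S}. We use the Projection Theorem \cite[Theorem III.23]{CV}: if $Y$ is a complete separable metric space, then the projection onto $\Om$ of any set in $\T\otimes\B(Y)$ belongs to $\widehat\T$.

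\begin{prop}\label{P:meas}
For $A\in\A$ and $w\in SBV_\pc(A,\R^m)$, the function $\om\mapsto m^\pc_{G(\om)}(w,A)$ is $\widehat\T$-measurable.
\end{prop}

\begin{proof}
Let $X:=\{u\in BV(A,\R^m):u=w\text{ near }\partial A\}$, with the $L^1$ distance. It is a Borel subset of $L^1(A,\R^m)$, being the union over $j\in\N$ of the closed sets
$$
\{u:|Du|(A)\le j,\ u(x)=w(x)\text{ for a.e.\ }x\in A\text{ with }\mathrm{dist}(x,\partial A)<1/j\}.
$$
We shall construct a $\T\otimes\B(X)$-measurable function $\Phi$ such that
\begin{equation}\label{Phi}
\Phi(\om,u)=\begin{cases}G(\om)(u,A)&\text{if }u\in SBV_\pc(A,\R^m),\\ +\infty&\text{otherwise.}\end{cases}
\end{equation}
This suffices: for $r\in\R$, the set $\{\om:m^\pc_{G(\om)}(w,A)<r\}$ is the projection of $\{\Phi<r\}$, and the Projection Theorem applies with $Y=L^1(A,\R^m)$.

\medskip\noindent\textbf{Step 1.} \emph{The jump is a Borel function of $(u,x)$.} Let $B_\rho(x)$ denote open balls, and define $\gamma$ by $\gamma^{-1}:=\int_{B_1(0)\cap\{y_n>0\}}y_n\,dy$. The functions
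$$
J_k(u,x):=\gamma\,k^{n+1}\int_{A\cap B_{1/k}(x)}u(y)\otimes(y-x)\,dy
$$
are continuous on $X\times A$. Let $J:=\lim_kJ_k$ where the limit exists, and $J:=0$ elsewhere. Then $J$ is Borel.

For $k$ large, $J_k(u,x)=\gamma\int_{B_1(0)}u(x+y/k)\otimes y\,dy$. If $x\notin S_u$, the functions $u(x+\cdot/k)$ converge in $L^1(B_1(0),\R^m)$ to a constant, so $J(u,x)=0$. If $x$ is an approximate jump point, they converge to $u^-(x)+[u](x)\chi_{\{y\cdot\nu_u(x)>0\}}$, so $J(u,x)=[u](x)\otimes\nu_u(x)$.

\medskip\noindent\textbf{Step 2.} \emph{Definition of $\Phi$.} A rank-one matrix $\zeta\otimes\nu$, with $|\nu|=1$, determines $(\zeta,\nu)$ up to a common sign. By $(g7)$ we may therefore define
$$
\hat g(\om,x,\zeta\otimes\nu):=\frac{g(\om,x,\zeta,\nu)}{|\zeta|},\qquad\hat g(\om,x,\xi):=+\infty\quad\text{if }\operatorname{rank}\xi\ne1 .
$$
This function is jointly measurable, since one can take for $\nu$ the first nonzero row of the matrix, normalised, and then $\zeta=\xi\nu$. Set
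$$
\Phi(\om,u):=\int_A\hat g(\om,x,J(u,x))\,d|Du|(x).
$$

By \cite[Lemma 3.76 and Theorems 3.77, 3.78]{AFP}, $\hs$-almost every point of $S_u$ is an approximate jump point, and $|Du|$ coincides with $|[u]|\hs$ on $S_u$. The part of $Du$ outside $S_u$ is the sum of its absolutely continuous and Cantor parts. If this sum is not zero, then $\Phi(\om,u)=+\infty$, because $J(u,\cdot)=0$ outside $S_u$. If it is zero, then $u\in SBV(A,\R^m)$, $\nabla u=0$, and
$$
\Phi(\om,u)=\int_{S_u}g(\om,x,[u],\nu_u)\,d\hs .
$$
By $(g5)$ this is $+\infty$ unless $\hs(S_u)<+\infty$. Hence \eqref{Phi} holds.

\medskip\noindent\textbf{Step 3.} \emph{$\Phi$ is measurable.} We claim that $(\om,u)\mapsto\int_Ah(\om,u,x)\,d|Du|(x)$ is measurable for every $\T\otimes\B(X)\otimes\B(A)$-measurable function $h$ with values in $[0,+\infty]$. For $U\subset A$ open, $u\mapsto|Du|(U)$ is lower semicontinuous in $L^1$. So the claim holds when $h$ is the indicator function of $C\times U$, with $C\in\T\otimes\B(X)$. Since the measures $|Du|$ are finite, Dynkin's lemma extends it to the indicator functions of all measurable sets. Linearity and monotone convergence extend it to all $h$. We conclude by taking $h(\om,u,x):=\hat g(\om,x,J(u,x))$.
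\end{proof}

\end{document}
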